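# The minimal degree of Cayley–Abels graphs: biregular trees, rank one groups and right-angled buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Árnadóttir, Lederle and Möller proved that the minimal degree of a Cayley–Abels graph of $\mathrm{Aut}(T_d)$ is $d$, and conjectured its value for biregular trees. We prove their conjecture in all degrees, using a new lower bound for arbitrary groups acting on trees. We also determine the minimal degree of every closed, type-preserving, boundary-2-transitive group on a regular tree, of simply connected rank one groups and $\mathrm{PGL}_2$ over non-archimedean local fields, of products of tree automorphism groups, and of the type-preserving automorphism groups of semiregular right-angled buildings of thickness at least 6.

## 1. Introduction

Let $G$ be a compactly generated, totally disconnected, locally compact (tdlc) group. A *Cayley–Abels graph* of $G$ is a connected, locally finite graph on which $G$ acts vertex-transitively with compact open stabilisers. The least degree of such a graph is denoted $\mathrm{md}(G)$.

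Write $T_{d,d'}$ for the biregular tree and $\mathrm{Aut}^+(T_{d,d'})$ for the group of automorphisms preserving each class of its bipartition. This is the full automorphism group when $d\ne d'$. For $d\ge3$, subdividing edges identifies $\mathrm{Aut}(T_d)$ with $\mathrm{Aut}^+(T_{d,2})$.

### Known results

Árnadóttir, Lederle and Möller [ALM] bounded $\mathrm{md}(G)$ from below in terms of the modular function, the prime divisors of the scale, and the composition factors of compact open subgroups. The last bound refines one of Caprace, Reid and Willis [CRW]. See [Le] for a survey of Cayley–Abels graphs.

The main application in [ALM] is $\mathrm{md}(\mathrm{Aut}(T_d))=d$, where $d=5$ needs a long separate argument. For $d\ge d'\ge 3$ their methods give
$$d\le \mathrm{md}(\mathrm{Aut}^+(T_{d,d'}))\le d+d'-2,$$
with lower bound $4$ when $d=5$. The upper bound is the degree of the line graph. They conjecture that it is sharp for $d\neq d'$, and they leave open the value for $\mathrm{Aut}^+(T_d)$. (The introduction of their arXiv version misprints the bound and the conjectured value as $d+d'+2$. The body has $d+d'-2$.) For the algebraic groups considered below, their scale bound gives $\ell+1$, where $\ell$ is the residue characteristic. I know of no later improvement of these bounds.

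### New results

**Theorem A.** *For all $d\ge d'\ge2$,*
$$\mathrm{md}(\mathrm{Aut}^+(T_{d,d'}))=d+d'-2 .$$
*The same value holds for every closed subgroup of $\mathrm{Aut}^+(T_{d,d'})$ that is 2-transitive on the ends, provided that either*

1. *$d=d'\ge3$, or*
2. *$d'\ge 6$ and each vertex stabiliser induces at least the alternating group on the neighbours of that vertex.*

The case $d'=2$ is the theorem of [ALM], now with a short proof that includes $d=5$. The main tool is a general inequality. Let $s$ be Willis's scale function, and put
$$\sigma(m)=\min\{a+b: a,b\in\mathbb Z_{>0},\ ab=m\}\ \ge\ 2\sqrt m .$$

**Theorem B.** *Let $G$ be a compactly generated tdlc group acting on a tree, not necessarily locally finite. Assume that the action has open vertex stabilisers, no inversions and no globally fixed vertex. Then $\mathrm{md}(G)\ge\sigma(s(t))$ for some hyperbolic element $t\in G$.*

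For algebraic groups this bound is exact, and it can be much smaller than the degree of the tree.

**Theorem C.** *Let $k$ be a non-archimedean local field of residue characteristic $\ell$. Then*
$$\mathrm{md}(G)=\ell^{\lfloor n/2\rfloor}+\ell^{\lceil n/2\rceil}$$
*in each of the following cases.*

1. *$G=\mathbf G(k)$, where $\mathbf G$ is simply connected and absolutely almost simple of $k$-rank one, with Bruhat–Tits tree $T_{d,d'}$ and $(d-1)(d'-1)=\ell^n$.*
2. *$G=\mathrm{PGL}_2(k)$, and the residue field has order $\ell^n$.*

For example, if the residue field has order $r^2$, then $\mathrm{PGL}_2(k)$ has minimal degree $2r$. By Theorem A, its type-preserving subgroup of index two has minimal degree $2r^2$.

The last two theorems concern higher rank.

**Theorem D.** *Let $n\ge2$. For $1\le j\le n$ let $G_j$ be a group as in Theorem A, acting on $T_{d_j,d_j'}$ with $d_j\ge3$. Then*
$$\mathrm{md}(G_1\times\dots\times G_n)=\sum_j(d_j+d'_j-2)-\#\{j:d_j'=2\}.$$
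*In particular $\mathrm{md}\big(\prod_j\mathrm{Aut}(T_{d_j})\big)=\sum_j(d_j-1)$.*

**Theorem E.** *Let $\Delta$ be a right-angled building with finite type set $S$, whose $i$-panels have $q_i+1<\infty$ chambers. Assume that its Coxeter group has no finite irreducible factor. Then its type-preserving automorphism group satisfies*
$$\sum_{i:\,q_i\ge5}q_i\ \le\ \mathrm{md}(\mathrm{Aut}^+(\Delta))\ \le\ \sum_{i\in S}q_i .$$
*In particular, the chamber graph has minimal degree if every $q_i\ge5$.*

Theorems A and D show that the upper bound is also exact for thick trees and their products. I do not know whether it is exact for every thick $\Delta$.

Three earlier ideas are used. Products of two elliptic elements appear in the treatment of $T_5$ in [ALM]. Computing the scale from orbit growth is due to Möller [Mö]. Detecting simple groups in the local action comes from [CRW] and [ALM].

## 2. Indices and the scale

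Groups act on the left. For a compact open subgroup $B\le G$ put
$$c_B(g)=|B:B\cap gBg^{-1}|=|BgB/B| .$$
Then $c_B(gh)\le c_B(g)c_B(h)$. If $B$ has index $m$ in a compact open subgroup $U$, then
$$m\,c_B(g)=c_U(g)\,|U\cap gUg^{-1}:B\cap gBg^{-1}|,$$
and the last index is at most $m^2$. Hence
$$c_B(g)\le|U:B|\,c_U(g).\tag{1}$$
Passing to an intersection, we also see that for any two compact open subgroups $B,U$ the ratio $c_B/c_U$ takes only finitely many values.

The scale is $s(t)=\min_U c_U(t)$. Many authors call this $s(t^{-1})$, which does not affect our statements. If $U$ attains the minimum, then $c_U(t^n)=s(t)^n$ for all $n\ge0$ ([Wi, Theorem 3.1], [Mö, Corollary 3.5]). So for every $B$,
$$c_B(t^n)/s(t)^n\quad(n\ge 0)\quad\text{takes only finitely many values.}\tag{2}$$

Given a Cayley–Abels graph $\Gamma$, we fix a vertex $x$ with neighbour set $\Gamma(x)$, and write
$$B=G_x,\qquad D=\{g:gx\in\Gamma(x)\}=Bg_1B\sqcup\dots\sqcup Bg_mB .$$
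Then $G=\langle B,g_1,\dots,g_m\rangle$ and $\deg\Gamma=\sum_i c_B(g_i)$.

Conversely, suppose that $B$ is compact open, $G=\langle B,g_1,\dots,g_m\rangle$, and each $Bg_iB$ is closed under inversion. The associated coset graph on $G/B$ shows that
$$\mathrm{md}(G)\le\sum_i c_B(g_i).\tag{3}$$

For $g,h\in G$ and $t=gh$, define the *alternating sequence* in $G/B$ by
$$x_{2n}=t^nB,\qquad x_{2n+1}=t^ngB\qquad(n\in\mathbb Z).$$
The orbit of $x_{n+1}$ under the stabiliser of $x_n$ has size $c_B(g)$ for even $n$, and $c_B(h)$ for odd $n$.

**Lemma 1.** *For all $g,h\in G$ we have $c_B(g)+c_B(h)\ge\sigma(s(gh))$.*

*Proof.* Let $K_n$ be the pointwise stabiliser of $x_0,\dots,x_n$, and put $k_n=|K_n:K_{n+1}|=|K_nx_{n+1}|$. Since $K_{n+2}\le tK_nt^{-1}$, we have $k_{n+2}\le k_n$. So for large $n$ the numbers $k_{2n}$ and $k_{2n+1}$ are constants $a\le c_B(g)$ and $b\le c_B(h)$.

Thus $|B:K_{2n}|=C(ab)^n$ for large $n$, with $C$ a positive rational constant. As $K_{2n}\le B\cap t^nBt^{-n}$, this integer is a multiple of $c_B(t^n)$. Using (2) and comparing the exponents of each prime as $n\to\infty$, we find that $s(t)$ divides $ab$. Hence $s(t)=a_0b_0$ with $a_0\mid a$ and $b_0\mid b$, and $\sigma(s(t))\le a+b$. ∎

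## 3. Proof of Theorem B

We use two facts about trees [Se, I.6.5]. The product of two elliptic automorphisms with disjoint fixed trees is hyperbolic. Finitely many pairwise intersecting subtrees have a common vertex.

**Lemma 2.** *Let $G$ act on a tree as in Theorem B, and let $\Gamma$ be a Cayley–Abels graph of $G$. Then either $D$ contains a hyperbolic element, or there are $g,h\in D$ with $BgB\ne BhB$ such that $gh$ is hyperbolic.*

*Proof.* Suppose that every element of $D$ is elliptic. The group $B$ has finite orbits on the tree, so $\mathrm{Fix}(B)\neq\emptyset$.

We claim that $\mathrm{Fix}(B)$ meets each $\mathrm{Fix}(g_i)$. If not, let $(u,u')$ be the first edge of the shortest path from $\mathrm{Fix}(B)$ to $\mathrm{Fix}(g_i)$, and choose $b\in B$ moving $u'$. This edge separates $\mathrm{Fix}(b)$ from $\mathrm{Fix}(g_i)$. So $bg_i\in D$ is hyperbolic, a contradiction.

The subtrees $\mathrm{Fix}(B),\mathrm{Fix}(g_1),\dots,\mathrm{Fix}(g_m)$ have no common vertex, because $G$ fixes none. So two of them are disjoint. By the claim these are $\mathrm{Fix}(g_i)$ and $\mathrm{Fix}(g_j)$ for some $i\ne j$. Then $g_ig_j$ is hyperbolic. ∎

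*Proof of Theorem B.* Let $\Gamma$ have degree $\delta=\mathrm{md}(G)$. In the second case of Lemma 2, Lemma 1 gives $\delta\ge c_B(g)+c_B(h)\ge\sigma(s(gh))$.

In the first case, let $t\in D$ be hyperbolic. Then $t^2\notin B$, so $x,tx,t^2x,\dots$ is a non-backtracking walk in $\Gamma$. Counting such walks gives $c_B(t^n)=|Bt^nx|\le\delta(\delta-1)^{n-1}$. By (2), $\delta\ge s(t)+1\ge\sigma(s(t))$. ∎

We record what the last paragraph shows:
$$\deg\Gamma\ge s(t)+1\quad\text{for every hyperbolic }t\in D.\tag{4}$$

## 4. Proof of Theorem A

If $d=d'=2$, the group is infinite dihedral and its minimal degree is $2$. From now on let $T=T_{p+1,q+1}$, with $p\ge q\ge1$ and $p\ge2$.

Call an action of $G$ on $T$ *strongly transitive* if it is type-preserving, has compact open vertex stabilisers, and each $G_v$ is transitive on every sphere about $v$. Then $G$ is transitive on the paths of any given length and initial type. The groups in Theorem A are strongly transitive; for the subgroups this is [BM, Lemma 3.1.1].

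**Lemma 3.** *If $G$ is strongly transitive on $T$, then $s(t)$ is a positive power of $pq$ for every hyperbolic $t$, and*
$$\sigma(pq)\le\mathrm{md}(G)\le p+q .$$

*Proof.* Let $t$ have translation length $2r$, and let $e$ be an edge of its axis. Transitivity on paths gives $c_{G_e}(t^n)=|G_e\,t^ne|=(pq)^{rn}$. By (2), $s(t)=(pq)^r$. Since $\sigma(m)\le\sigma(m')$ whenever $m\mid m'$, Theorem B gives the lower bound. The line graph of $T$ gives the upper bound. ∎

**Proposition 4.** *Let $G\le\mathrm{Aut}^+(T)$ be as in Theorem A, and let $B\le G$ be compact open. If $g,h\in G$ and $gh$ is hyperbolic, then*
$$c_B(g)\,c_B(h)\ge pq\qquad\text{and}\qquad c_B(g)+c_B(h)\ge p+q .$$

*Proof.* Put $t=gh$, and let $a\ge b$ be the two numbers $c_B(g),c_B(h)$. Then $ab\ge c_B(t)\ge s(t)\ge pq$. If $a\ge p$ we are done, because
$$a+b-p-q\ \ge\ (a-p)(a-q)/a\ \ge\ 0 .$$
The inequality $a\ge p$ is automatic if $p=q$ or $p=2$. So assume $p>q$ and $p\ge3$.

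We first find a subgroup $A\cong\mathrm{Alt}(p)$ of $G$ that fixes a half-tree pointwise. If $G=\mathrm{Aut}^+(T)$, put $L=G$. In case 2 of Theorem A, Radu [Ra, Theorem G] shows that, for some legal colouring, $G$ contains the group $L$ of all type-preserving automorphisms whose local permutations are all even.

Let $v$ be a vertex of degree $p+1$, and let $H_0,\dots,H_p$ be the components of $T-v$. For $1\le j\le p$ choose $f_j\in L_v$ with $f_jH_1=H_j$. Let $\pi\in\mathrm{Alt}(p)$ act trivially on $H_0\cup\{v\}$, and as $f_{\pi(j)}f_j^{-1}$ on $H_j$. This defines a copy $A$ of $\mathrm{Alt}(p)$ in $L$.

After conjugating $A$, we may assume that the axis of $t$ runs from $H_0$ through $v$ into $H_1$. Consider the alternating sequence $(x_n)$.

The half-trees $t^nH_0$ exhaust $T$ as $n\to+\infty$. Since $B$ is open, $t^nAt^{-n}\le B$ for large $n$. That is, $A$ fixes $x_{-2n}$.

On the other hand, let $\alpha\in A$ move $H_1$. The distance between $\alpha t^nv$ and $t^nv$ tends to infinity. Since $Bv$ is finite, $t^{-n}\alpha t^n\notin B$ for large $n$. That is, $A$ does not fix $x_{2n}$.

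So for some $j$ the group $A$ fixes $x_j$ but not $x_{j+1}$. Then $1<|Ax_{j+1}|\le a$. If $p\ne4$, every proper subgroup of $\mathrm{Alt}(p)$ has index at least $p$, so $a\ge p$. If $p=4$ we get $a\ge3$, and only $a=3$ remains. In that case $b\ge4q/3>q$, so $a+b\ge 3+(q+1)=p+q$. ∎

*Proof of Theorem A.* Apply Lemma 2 to a Cayley–Abels graph $\Gamma$ of $G$. In the first case, (4) and Lemma 3 give $\deg\Gamma\ge pq+1\ge p+q$. In the second case, Proposition 4 gives $\deg\Gamma\ge p+q$. The line graph has degree $p+q=d+d'-2$. ∎

## 5. Proof of Theorem C

In case 1, $G$ is strongly transitive on its Bruhat–Tits tree $T_{p+1,q+1}$, where $p\ge q$. In case 2, it is strongly transitive on the subdivided tree, with $p=\ell^n$ and $q=1$. In both cases Lemma 3 gives
$$\mathrm{md}(G)\ge\sigma(\ell^n)=\ell^{\lfloor n/2\rfloor}+\ell^{\lceil n/2\rceil}.$$

Put $a=\ell^{\lfloor n/2\rfloor}$, which divides $p$. We shall find compact open subgroups $K\le B\le I$ and elements $g,h$ such that:

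- $|I:K|=p$ and $|B:K|=a$;
- $g$ normalises $K$, and $c_I(h)\le q$;
- $g^2,h^2\in B$, and $G=\langle B,g,h\rangle$.

Then $c_B(g)\le a$, and $c_B(h)\le(p/a)q$ by (1). So (3) gives $\mathrm{md}(G)\le a+\ell^n/a$, as required.

For generation we use the following theorem: *every proper open subgroup of a group as in case 1 is compact*. This is the theorem of Tits and Prasad [Pr], combined with the Kneser–Tits property over local fields [PR].

**Case 1.** Let $e=\{v,w\}$ be an edge in the apartment of a maximal split torus, with $\deg v=p+1$. Let $N$ be the normaliser of that torus in $G$, and let $Z\trianglelefteq N$ be the pointwise stabiliser of the apartment. We use the following standard facts [Ti, §3], for $u\in\{v,w\}$.

The group $G_u$ has an open normal pro-$\ell$ subgroup $G_u^+$ such that $G_u/G_u^+$ is a finite reductive group of relative semisimple rank one in characteristic $\ell$. The image of $G_e$ is a Borel subgroup, whose unipotent radical has order $\deg u-1$. The image of $Z$ is a maximal torus of that Borel subgroup. The image of $(N\cap G_u)\setminus Z$ is the coset representing the non-trivial Weyl element. This coset contains an element of order dividing $4$, as it does in $\mathrm{SL}_2$ and $\mathrm{SU}_3$.

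It follows that $G_e$ has a normal Sylow pro-$\ell$ subgroup $P$, with $|P:G_v^+|=p$ and $|P:G_w^+|=q$. Moreover
$$Z^+:=Z\cap P=Z\cap G_v^+=Z\cap G_w^+,$$
and $Z/Z^+$ is abelian of order prime to $\ell$. Define
$$Z'=\{z\in Z:z^2\in Z^+\},\qquad I=PZ',\qquad K=G_v^+Z' .$$
Then $Z'$ is normal in $N$, and $|I:K|=p$.

Choose $g\in N\cap G_v$ and $h\in N\cap G_w$ lifting Weyl representatives of order dividing $4$. Then $g^2,h^2\in Z'$, and $g$ normalises $K$. Also $h$ normalises $G_w^+Z'$, which has index $q$ in $I$. So $c_I(h)\le q$.

The elementary abelian 2-group $Z'/Z^+$, which is trivial if $\ell=2$, acts on the $\ell$-group $P/G_v^+$. Take a characteristic series of $P/G_v^+$ with elementary abelian factors. The action on each factor is diagonalisable over $\mathbb F_\ell$, so $P/G_v^+$ has an invariant subgroup $P'/G_v^+$ of order $a$. Put $B=P'Z'$.

The elements $g$ and $h$ reflect the apartment in $v$ and $w$, so $gh$ is hyperbolic. Thus $\langle B,g,h\rangle$ is open and non-compact, and it equals $G$.

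**Case 2.** Let $\mathcal O$ be the valuation ring and $\varpi$ a uniformiser. Let $\varepsilon\in\mathcal O^\times$ lift a generator of the multiplicative group of the residue field. Let $K$ and $I$ be the images in $G$ of the subgroups of $\mathrm{GL}_2(\mathcal O)$ whose elements are, modulo $\varpi$, respectively the identity and upper unitriangular. Then $I/K$ is elementary abelian of order $p$. Choose $B$ between them with $|B:K|=a$, and put
$$g=\begin{pmatrix}0&-\varepsilon\\1&0\end{pmatrix},\qquad h=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}.$$
These are involutions in $G$, normalising $K$ and $I$ respectively.

The group $H=\langle B,g,h\rangle$ is open and contains $(gh)^2$, which is the image of $\mathrm{diag}(\varepsilon\varpi,(\varepsilon\varpi)^{-1})$. So the preimage of $H$ in $\mathrm{SL}_2(k)$ is open and non-compact, and hence is all of $\mathrm{SL}_2(k)$. The determinants coming from $K$, $g$ and $h$ are $1+\varpi\mathcal O$, $\varepsilon$ and $-\varpi$. These generate $k^\times$, so $H=G$. ∎

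## 6. Proof of Theorem D

Write $G=\prod_j G_j$, $p_j=d_j-1$ and $q_j=d_j'-1$. Put $m_j=p_j+q_j$ if $q_j\ge2$, and $m_j=p_j$ if $q_j=1$. In both cases $2\le m_j\le p_jq_j$. We must show that $\mathrm{md}(G)=\sum_j m_j$.

**Lower bound.** Let $\Gamma$ be a Cayley–Abels graph of $G$, with $B$, $D$ and $g_1,\dots,g_m$ as in Section 2. For a subgroup $C\le G$ put
$$C_j=\mathrm{pr}_j\big(C\cap(G_1\times\dots\times G_j)\big).$$
Each $B_j$ is compact open in $G_j$, and $|B:C|=\prod_j|B_j:C_j|$ for every open $C\le B$. Define $a_j(g)=|B_j:(B\cap gBg^{-1})_j|$. Since $G_1\times\dots\times G_j$ is normal in $G$, the function $a_j$ is constant on double cosets of $B$, and
$$c_B(g)=\prod_ja_j(g),\qquad a_j(g)\ge c_{B_j}(\mathrm{pr}_j\,g).$$

Let $\Sigma_j$ be the sum of those numbers among $a_j(g_1),\dots,a_j(g_m)$ that are at least $2$. We claim that $\Sigma_j\ge m_j$. Apply Lemma 2 to the action of $G$ on the $j$-th tree.

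In the first case, Lemma 3 gives $a_j(g_i)\ge p_jq_j\ge m_j$ for some $i$. In the second case, Proposition 4 gives $i\ne i'$ such that $a_j(g_i)$ and $a_j(g_{i'})$ have product at least $p_jq_j$ and sum at least $p_j+q_j$. If one of them is $1$, the other is at least $m_j$. Otherwise both occur in $\Sigma_j$. This proves the claim.

A product of integers that are each at least $2$ is at least their sum. Therefore
$$\deg\Gamma=\sum_i\prod_ja_j(g_i)\ \ge\ \sum_j\Sigma_j\ \ge\ \sum_jm_j .$$

**Upper bound.** Let $I_j\le G_j$ be the stabiliser of an edge $\{v_j,w_j\}$ with $\deg v_j=p_j+1$, and put $I=\prod_j I_j$. Choose $y_j\in(G_j)_{v_j}\setminus I_j$ and $z_j\in(G_j)_{w_j}\setminus I_j$. The local actions are 2-transitive. So the double cosets $Iy_jI$ and $Iz_jI$ are closed under inversion, with $c_I(y_j)=p_j$ and $c_I(z_j)=q_j$. Together with $I$, these elements generate $G$.

For each $j$ with $q_j=1$, delete $z_j$ from this list and replace $y_{j+1}$ by $y_{j+1}z_j$, with indices modulo $n$. The new double coset is closed under inversion, and $c_I(y_{j+1}z_j)=p_{j+1}$. So the values of $c_I$ on the new list sum to $\sum_j m_j$.

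Let $H$ be generated by $I$ and the new list. Different factors commute, so $H$ contains both $I_j$ and $y_jI_jy_j^{-1}$. As $p_j\ge2$, these are distinct maximal subgroups of $(G_j)_{v_j}$. Hence $H$ contains every $y_j$, and then every $z_j$. So $H=G$, and (3) completes the proof. ∎

## 7. Proof of Theorem E

Put $G=\mathrm{Aut}^+(\Delta)$. The chamber graph gives the upper bound. For the lower bound we shall find many commuting alternating groups in the local action of any Cayley–Abels graph. The following lemma is a special case of a theorem of Easdown and Praeger [EP].

**Lemma 5.** *Let $Y$ be a finite set, and let $A_1,\dots,A_r\le\mathrm{Sym}(Y)$ commute pairwise, with $A_j\cong\mathrm{Alt}(n_j)$ and $n_j\ge5$. Then $|Y|\ge\sum_j n_j$.*

*Proof.* We use induction on $|Y|$. The case $r\le 1$ is clear. If $H=A_1\cdots A_r$ is intransitive, each $A_j$ is faithful on some $H$-orbit, and we apply induction to the orbits.

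Suppose that $H$ is transitive but some $A_j$ is not. The orbits of that $A_j$ form $m\ge2$ blocks of size $b\ge2$. Each factor acts faithfully either on the set of blocks or on every block, because a non-trivial normal subgroup of $H$ has no fixed point. By induction, $\sum_j n_j\le m+b\le mb=|Y|$.

Finally suppose that all the factors are transitive. Then each is regular and is the full centraliser of any other. Since they are non-abelian, $r=2$. So $|Y|=n_1!/2=n_2!/2\ge n_1+n_2$. ∎

### Coordinates on the building

By [Da] and [HP, Proposition 1.2], $\Delta$ has the following model. Let $\Lambda$ be the graph product of cyclic groups $C_i$ of order $q_i+1$, where $C_i$ and $C_j$ commute when the types $i\ne j$ commute in the Coxeter group. The chambers are the elements of $\Lambda$, and the $i$-panels are the cosets $\lambda C_i$. For $J\subseteq S$ put $\Lambda_J=\langle C_j:j\in J\rangle$. Let $i^\perp$ be the set of types $j\ne i$ that commute with $i$.

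A *syllable* of type $i$ is a letter with value in $C_i\setminus\{1\}$. We use the normal form theorem [Gr]. A word is reduced exactly when swaps of adjacent syllables of distinct commuting types cannot bring two syllables of the same type together. Any two reduced words for one element differ by such swaps. So the syllables of $\lambda\in\Lambda$ form a poset, in which $z<z'$ if $z$ precedes $z'$ in every reduced word. Their number $|\lambda|$ is the distance from $1$ to $\lambda$.

A *wall* of type $i$ is a pair $w=(u,i)$ such that no reduced word for $u$ ends in a syllable with type in $\{i\}\cup i^\perp$. Equivalently, $u$ is the shortest element of the residue $u\Lambda_{\{i\}\cup i^\perp}$. We write $q(w)=q_i$. By hypothesis some type $j$ does not commute with $i$. Alternating words in $C_i$ and $C_j$ then give walls $(u,i)$ with $|u|$ arbitrarily large.

Let $Y_i$ be the set of elements with no reduced word beginning in a syllable of type $i$. The sets $ucY_i$, for $c\in C_i$, partition $\Lambda$. They are the *wings* of $w$, that is, the fibres of the projection onto any $i$-panel of $u\Lambda_{\{i\}\cup i^\perp}$; see [Ca, §§2–3]. The group $G$ permutes these partitions, and is transitive on the wings of type $i$.

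Adjacent chambers in different wings of $w$ have the form $ucy$ and $uc'y$ with $y\in\Lambda_{i^\perp}$. Hence each permutation $\pi$ of $C_i$ defines an element $ucy\mapsto u\pi(c)y$ of $G$, where $y\in Y_i$. Let $A_w\cong\mathrm{Alt}(q_i)$ be the group obtained from the even permutations fixing $1$.

If $z$ is a syllable of $\lambda$ of type $i$, and $u$ is the product of the syllables below $z$, then $(u,i)$ is a wall. We call it *the wall of $z$*. Conversely, for a wall $(u,i)$, $c\ne1$ and $y\in Y_i$, the product $ucy$ is reduced and its syllable $c$ has wall $(u,i)$. Distinct syllables of $\lambda$ have distinct walls, because syllables of equal type are comparable. We conclude:

**(W1)** The wing $uY_i$ contains every chamber $\lambda$ with $|\lambda|\le|u|$.

**(W2)** The group $A_w$ acts on a chamber by changing the value of its syllable with wall $w$, if there is one. It changes no other syllable.

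Order the walls by putting $w<(u',j)$ if $u'$ has a syllable with wall $w$. An element $\pi\in A_w$ acts on walls by $\pi(u',j)=(\pi u',j)$. By (W2), if a syllable of $\lambda$ has wall $w'$, then the corresponding syllable of $\pi\lambda$ has wall $\pi w'$. So $\pi$ preserves types and the order, and it fixes $w'$ unless $w<w'$.

**(W3)** If $w<w'$ and $\pi\in A_w$, then $\pi A_{w'}\pi^{-1}=A_{\pi w'}$. If $w$ and $w'$ are distinct and incomparable, then $A_w$ and $A_{w'}$ commute.

To see this, let $\rho\in A_{w'}$ and $\rho'\in A_{\pi w'}$ come from the same permutation. In both cases $w\ne w'$ and $\rho w=w$. So $\pi\rho$ and $\rho'\pi$ have the same effect on any chamber $\lambda$. Each applies $\pi$ to the syllable of $\lambda$ with wall $w$, and $\rho$ to the syllable of $\lambda$ with wall $w'$, whenever these exist. Thus $\pi\rho=\rho'\pi$, which proves (W3).

### Alternating groups attached to a wing

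Let $X$ be a wing of a wall of type $i$, where $q_i\ge5$. Let $\mathcal A(X)$ be the set of subgroups $A\le G$ such that:

- $A$ fixes $X$ pointwise;
- $A$ permutes the other $q_i$ wings of the wall faithfully as $\mathrm{Alt}(q_i)$;
- an element of $A$ that stabilises one of these wings fixes it pointwise.

This definition is $G$-equivariant, and $A_{(u,i)}\in\mathcal A(uY_i)$. In particular every $\mathcal A(X)$ is non-empty.

**Lemma 6.** *Let $A,A'\in\mathcal A(X)$. A homomorphism $\varphi$ defined on $\langle A,A'\rangle$ that is trivial on $A$ is trivial on $A'$.*

*Proof.* Number the other wings $1,\dots,q_i$. Let $\alpha\in A'$ induce $(1\,2\,3)$. Choose $\gamma\in A$ mapping $\{1,2,3\}$ to $\{3,4,5\}$, and put $\beta=\gamma\alpha\gamma^{-1}$. Both $\alpha$ and $\beta$ have order $3$, and each fixes pointwise the wings it does not move.

Identify wings $1,2$ with wing $3$ using $\alpha$, and wings $4,5$ with wing $3$ using $\beta$. In these coordinates $\alpha$ and $\beta$ only permute the labels of the wings. So $\langle\alpha,\beta\rangle\cong\mathrm{Alt}(5)$. Since $\varphi(\alpha)=\varphi(\beta)$, the map $\varphi$ is trivial on this simple group. Thus $\varphi(\alpha)=1$, and $\varphi$ is trivial on the simple group $A'$. ∎

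### The lower bound

Let $\Gamma$ be a Cayley–Abels graph of $G$, with $B=G_x$. Put $S'=\{i:q_i\ge5\}$.

**Step 1.** *For each $i\in S'$ there is a wing $X_i$ of type $i$ such that every member of $\mathcal A(X_i)$ lies in $B$ and acts non-trivially on $\Gamma(x)$.*

Take $X=uY_i$ with $|u|$ large, and let $M$ be the group generated by the members of $\mathcal A(X)$. By (W1), $M\le B$.

Suppose that $M$ acts trivially on $\Gamma$. By conjugation, $B$ then contains the members of $\mathcal A(u'cY_i)$ for every wall $(u',i)$ and every $c\ne1$. These groups move the chamber $1$ out of $u'Y_i$, and so by a distance greater than $|u'|$. This contradicts the compactness of $B$.

Since $\Gamma$ is connected, $M$ therefore fixes some vertex and moves one of its neighbours. Translate that vertex to $x$, and let $X_i$ be the corresponding translate of $X$. Lemma 6, applied to the action on $\Gamma(x)$, completes the step.

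**Step 2.** *We may assume that every $X_i$ contains the chamber $1$.*

We are free to translate $x$ and all the $X_i$ simultaneously. The Davis realisation of $\Delta$ is a complete CAT(0) space [Da], so the compact group $B$ stabilises a spherical residue $R$. After translating, $R=\Lambda_J=\prod_{j\in J}C_j$ for a set $J$ of pairwise commuting types.

Fix $i\in S'$. If $R$ lies in a single wing of the wall of $X_i$, then that wing is invariant under the members of $\mathcal A(X_i)$. So it is $X_i$.

Otherwise $R$ contains adjacent chambers in different wings. Then $i\in J$, the wall is $(1,i)$, and $R\cap X_i$ is defined by prescribing the $i$-th coordinate.

These conditions concern different coordinates for different $i$. So the $X_i$ have a common chamber, and we translate it to $1$.

**Step 3.** *Counting.*

Let $\Omega$ be the set of walls $w$ with type in $S'$ such that $A_w\le B$ and $A_w$ acts non-trivially on $\Gamma(x)$. By Steps 1 and 2, $\Omega$ contains a wall of every type in $S'$. It is finite by (W1), since the pointwise stabiliser of $\Gamma(x)$ is open. By (W3), the group $Q=\langle A_w:w\in\Omega\rangle$ preserves $\Omega$. It therefore preserves the set $\Omega_{\max}$ of maximal elements of $\Omega$.

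The groups $A_w$ with $w\in\Omega_{\max}$ commute by (W3). Each is simple, and so acts faithfully on $\Gamma(x)$. Lemma 5 gives
$$\deg\Gamma\ge\sum_{w\in\Omega_{\max}}q(w).\tag{5}$$

Let $O$ be a $Q$-orbit in $\Omega_{\max}$, and take $w=(u,i)\in O$. Let $w_1,\dots,w_r$ be the elements of $\Omega$ below $w$. They are the walls of syllables $z_1,\dots,z_r$ of $u$, which we number in their order in a reduced word. The set $S_O$ of types of $w,w_1,\dots,w_r$ depends only on $O$.

Changing $z_j$ does not change the wall of an earlier syllable. So by applying elements of $A_{w_r},\dots,A_{w_1}$, in this order, we can give $z_1,\dots,z_r$ arbitrary non-trivial values. Hence $|O|\ge\prod_jq(w_j)$, and
$$\sum_{w'\in O}q(w')\ \ge\ q(w)\prod_jq(w_j)\ \ge\ q(w)+\sum_jq(w_j)\ \ge\ \sum_{i'\in S_O}q_{i'} .$$

Every element of $\Omega$ lies at or below a maximal one, so the sets $S_O$ cover $S'$. Summing over the orbits in (5) gives $\deg\Gamma\ge\sum_{i\in S'}q_i$. ∎
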